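\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Cauchy-compact flat Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study affine manifolds carrying a parallel convex cone and a parallel
Lorentz--Finsler norm. They include the affine spacetimes of Ablondi.
In every dimension and for every cone, we classify the maximal globally
hyperbolic ones with a closed, Euclidean complete Cauchy hypersurface.
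No convexity is required of this hypersurface, and no regularity of the cone.
These spacetimes are quotients of explicit convex domains, complete in the
future or in the past, and they form three families. We deduce the list of
their spatial topologies in dimension $3+1$.
\end{abstract}

\maketitle

\section{Introduction}

Flat Lorentzian spacetimes with a closed Cauchy hypersurface were classified
by Mess \cite{mess} in dimension $2+1$, and by Barbot \cite{barbot} in general.
Much less is known when the round light cone is replaced by an arbitrary convex
cone. This larger class contains the cones over all convex projective manifolds,
and it is the flat case of Lorentz--Finsler geometry.

Let $C$ be a proper open convex cone in a vector space $V$ of dimension
$d\geq2$, and let $F$ be a Lorentz--Finsler norm on $C$ (\S\ref{norms}).
A \emph{spacetime} is a manifold locally modeled on $(V,C,F)$.
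Every cone has a norm invariant under its unimodular automorphisms. Hence
affine manifolds with a parallel cone and a parallel volume, the
\emph{affine spacetimes} of \cite{ablondi}, are spacetimes in this sense.

A hypersurface is \emph{spacelike} if its tangent spaces meet $\ol C$ only at
$0$. A connected spacelike hypersurface of $V$ is \emph{entire} if it is
properly embedded. A closed spacelike hypersurface in a spacetime is
\emph{Euclidean complete} if its universal covering is complete for the pull-back
of a Euclidean metric on $V$. Equivalently, it develops onto an entire
hypersurface.

In \S\ref{models} we attach \emph{model spacetimes} to the cocompact lattices of
certain closed groups $H$ of isometries. The translations in $H$ form a spacelike
subspace $E$, and $H$ induces a group $G$ of affine maps of $W=V/E$.
Three families stand out.

The simplest are the \emph{translation spacetimes}, where $E$ is a hyperplane.
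They are finitely covered by quotients of $V$ by lattices of $E$.

Next come the \emph{radiant spacetimes}, where $\dim W\geq2$ and $G$ fixes a point
of $W$. They are quotients of $E+C$ or $E-C$. Here $G$ need not be discrete, nor
completely reducible (Example \ref{inoue}).

In a \emph{rank one spacetime}, $G$ is discrete and strongly irreducible, divides
the projectivization of the image of $C$ in $W$, and contains a biproximal element
whose axis crosses this convex set. Such a spacetime is the quotient of a convex
domain cut out by null hyperplanes.

\begin{thm}\label{main}
Every maximal globally hyperbolic spacetime with a closed, Euclidean complete
Cauchy hypersurface is isometric to a model spacetime. Conversely, every model
spacetime has these properties. In particular, the universal covering of such a
spacetime is a convex domain of $V$, complete in the future or in the past.
\end{thm}

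\begin{thm}\label{families}
Every model spacetime is a translation, radiant or rank one spacetime.
\end{thm}

Theorem \ref{main} rests on a statement of Bieberbach type.

\begin{thm}\label{group}
Let $\Gamma$ be a group of isometries of $(V,C,F)$ acting freely, properly
discontinuously and cocompactly on an entire spacelike hypersurface $S$.
Then $\Gamma$ is the holonomy group of a model spacetime $\Gamma\backslash\Omega$,
and $S$ is a Cauchy hypersurface of $\Omega$.
\end{thm}

Euclidean completeness is automatic in the Lorentzian case \cite{mess,barbot}.
We do not know whether it is automatic for every cone. Thus we settle the
classification for Euclidean complete Cauchy hypersurfaces, and leave open whether
incomplete ones exist.

For a general cone, the conclusion of Theorem \ref{group} really depends on the
group. Take $C=\R_{>0}^3$, and let $f$ be the convolution of a Gaussian with the
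median of the three coordinates. The surface $\{f=0\}$ is entire and spacelike.
Yet every point with two large coordinates of the same sign lies on a null line
missing it. Its domain of dependence therefore contains no timelike ray.

As a corollary, we find in \S\ref{topology} the Cauchy hypersurfaces in dimension
$3+1$. Up to finite coverings, they are the torus bundles, the circle bundles over
hyperbolic surfaces, and the properly convex projective manifolds. In particular
the geometries Nil, Sol and $\widetilde{\mathrm{SL}}_2$ occur, although Scannell
\cite{scannell} excluded them in the Lorentzian case.

The closest earlier work is that of Ablondi \cite{ablondi}. He classifies the
affine spacetimes with a closed and \emph{locally uniformly convex} Cauchy
hypersurface, and obtains the unimodular models with $E=0$.
Invariant convex domains had been constructed for round cones by Mess, Barbot
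and Bonsante \cite{bonsante}, and for cones in $\R^3$ by Labourie \cite{labourie}
and Nie--Seppi \cite{ns}. Section \ref{models} adapts these constructions, using
support functions as in \cite{bf} and the cosmological time of \cite{agh}.
Section \ref{bieb} follows Auslander's method (see \cite{cd}), with a homological
count as in \cite{gk}. The main new point is to show that $S$ lies in one of the
invariant convex domains. In rank one we adapt Barbot's use of the achronal domains
of loxodromic elements \cite{barbot}. In all other cases we find a fixed point,
using the structure result of \S\ref{faces} and theorems of Zimmer and Margulis.

\section{Preliminaries}

\subsection{Cones}
A \emph{cone} $K$ in a finite-dimensional real vector space $X$ is a nonempty open
convex cone whose closure contains no line. We write $v\leq w$ for $w-v\in\ol K$.
The dual cone $K^*$ consists of the linear forms positive on $\ol K\setminus\{0\}$.
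The group $\Aut(K)$ acts properly on $K$, and there is an equivariant homeomorphism
$K\to K^*$ \cite{vinberg}.

A \emph{face} is a convex subcone $\Phi\subset\ol K$ such that $0\leq v\leq w\in\Phi$
implies $v\in\Phi$. It is \emph{proper} if it is neither $\{0\}$ nor $\ol K$.
Relative interiors are denoted by $\Phi^\circ$. The next lemma goes back to
Vey \cite{vey}.

\begin{lem}\label{veylem}
Let $A\subset\Aut(K)$ be a group containing the positive homotheties and acting
cocompactly on $K$.

(a) If $B\subset\ol K$ is invariant and spans $X$, then $\ol B$ contains all
extreme rays of $\ol K$.

(b) If $A$ is reducible, it preserves a proper face.
\end{lem}

\begin{proof}
(a) The convex hull $B'$ of $\ol B$ is closed and contains some $v_0\in K$.
Let $v$ be extreme, and let $v_i\in K$ tend to $v$. By cocompactness there are
$g_i\in A$ and $c>0$ with $c^{-1}v_i\leq g_iv_0\leq cv_i$. Any limit point of
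$g_iv_0$ is a positive multiple of $v$. So $v\in B'$, and $v\in\ol B$ since $v$ is
extreme.

(b) Let $Y\neq0,X$ be an invariant subspace. Suppose $Y\cap\ol K=\{0\}$.
For $v\in K$, the set $B_v=\{y\in Y: v+y\in\ol K\}$ is then a compact convex
neighborhood of $0$ in $Y$. The least $c$ with $-B_v\subset cB_v$ is a continuous
invariant function of $v$. It is unbounded on $(v+Y)\cap K$, which contradicts
cocompactness.

Hence $Y\cap\ol K\neq\{0\}$. If $Y$ met $K$, the proof of (a) would give $Y=X$.
So the smallest face containing $Y\cap\ol K$ is proper, and it is invariant.
\end{proof}

\subsection{Norms}\label{norms}
A \emph{norm} on the cone $C\subset V$ is a continuous function $F$ on $\ol C$,
homogeneous of degree one and zero on $\partial C$. On $C$ it is positive, smooth
and concave, and its Hessian has only the radial line as kernel. An example is
\[ F(v)=\Big(\int_{C^*}e^{-\xi(v)}\,d\xi\Big)^{-1/d}, \]
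which is invariant under the elements of $\Aut(C)$ of determinant $\pm1$.

We write $L(g)$ for the linear part of an affine map $g$, and
$g\xi=\xi\circ L(g)^{-1}$ for a linear form $\xi$. The group $\Isom(V)$ consists of
the $g$ such that $L(g)$ preserves $C$ and $F$.

Each $\xi\in C^*$ attains its minimum $\omega(\xi)$ on $\{F=1\}$ at a unique point
$p(\xi)$. By the implicit function theorem $\omega$ is smooth, $d\omega_\xi=p(\xi)$,
and the Hessian of $\omega$ has only the radial line as kernel. The function $\omega$
is positive, concave, increasing and invariant. In particular $L(\Isom(V))$ acts
properly on $C^*/\R_{>0}\simeq\{\omega=1\}$.

\subsection{Globally hyperbolic spacetimes}
A \emph{spacetime} is a connected $(\Isom(V),V)$-manifold. Vectors of $C$ are
\emph{timelike}, and those of $\ol C\setminus\{0\}$ are \emph{causal}. The same words
apply to piecewise $C^1$ curves.

A \emph{Cauchy hypersurface} of $M$ is a smooth spacelike hypersurface $S$ met
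exactly once by every inextendible causal curve. If there is one, $M$ is
\emph{globally hyperbolic}, and the flow of a complete timelike vector field gives
$M\simeq S\times\R$. The pair $(M,S)$ is \emph{maximal} if every isometric
embedding $M\to M'$ taking $S$ to a Cauchy hypersurface is onto.

\begin{lem}\label{graph}
Let $S\to V$ be a connected immersed spacelike hypersurface, complete for the
induced Euclidean metric (for instance, properly immersed). Then $S$ is entire,
and meets every timelike line exactly once. Its complement has two components
$S^\pm$, and $x+v\in S^+$ whenever $x\in S\cup S^+$ and $v$ is causal.
\end{lem}

\begin{proof}
Let $e\in C$. Spacelike hyperplanes make an angle with $e$ which is bounded below.
Hence the projection $S\to V/\R e$ shrinks lengths by a bounded factor at most.
By completeness it is a covering, so a diffeomorphism. Thus $S$ is a graph.
Causal curves cross it transversally, always from below to above.
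\end{proof}

\section{Model spacetimes}\label{models}

\subsection{Admissible groups}\label{adm}
Let $E\subset V$ be a subspace with $E\cap\ol C=\{0\}$, and let $\pi:V\to W=V/E$ be
the projection. Then $C_W=\pi(C)$ is a cone. Its dual is $K=C^*\cap E^\perp$.
We put $P=K/\R_{>0}$, and we still write $\omega$ for $\omega|_K$.

\begin{defn}
A closed subgroup $H\subset\Isom(V)$ is \emph{admissible} if:

(i) its translations form a subspace $E$ with $E\cap\ol C=\{0\}$;

(ii) $L(H)$ is closed;

(iii) $H$ acts cocompactly on $P$.
\end{defn}

Assume only (i) and (ii) for a moment. The group $H/E\simeq L(H)$ acts properly on
$P$, and this action factors through $\GL(W)$. Hence $H/E\to\GL(W)$ is proper.
So the image $G$ of $H$ in $\Aff(W)$ is closed, and $L:G\to\GL(W)$ is proper.
It is injective, its kernel being a compact group of translations.

Since $G$ acts properly on $P$, there is a smooth equivariant map $\sigma:P\to W$.
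One can take $\sigma(\xi)=\int_G\chi(g^{-1}\xi)\,g(0)\,dg$, where $\chi$ is a cut-off
function for the action. We put $h(\xi)=\xi(\sigma(\xi))$ for $\xi\in K$. Then
\begin{equation}\label{equiv}
 h(g\xi)=h(\xi)+(g\xi)(\tau(g)),\qquad \tau(g)=g(0).
\end{equation}

\subsection{Regular domains}
Let $H$ be admissible. If $\dim W=1$, then $L(H)$ is compact and $G$ is trivial.
In this case we put $\Omega^\pm=V$. Suppose now that $\dim W\geq2$.

\begin{lem}\label{boundary}
The functions $\omega$ and $h$ extend continuously to $\ol K$, and $\omega=0$ on
$\partial K$. The function $\varphi=h|_{\partial K}$ is linear on each proper face,
and does not depend on $\sigma$.
\end{lem}

\begin{proof}
Put $|\eta|_\xi=\inf\{b-a: a\xi\leq\eta\leq b\xi\}$. By cocompactness there is $c>0$
such that $-d^2\omega_\xi(\eta,\eta)\geq c\,\omega(\xi)|\eta|_\xi^2$.
Fix $\xi_0\in\partial K\setminus\{0\}$ and $\eta\in K$, and let
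$f(t)=\omega(\xi_0+t\eta)$. For small $t>0$ we have $|\eta|_{\xi_0+t\eta}\geq1/(2t)$,
so $f''\leq-cf/(4t^2)$. If $f(0^+)$ were positive, two integrations would give
$f(0^+)=-\infty$. Hence $f(0^+)=0$. As $\omega$ is increasing, it tends to $0$ at $\xi_0$.

By \eqref{equiv} the Hessian of $h$ is invariant. So for large $k$, the function
$h+k\omega$ is concave and $h-k\omega$ is convex. Their limits along segments define
an upper, respectively lower, semicontinuous extension to $\ol K$
\cite[Theorem 7.5]{rock}. These extensions agree on $\partial K$, and so are finite.
Hence $h$ extends continuously, and $\varphi$ is both concave and convex on each proper
face. Finally, two choices of $h$ differ by an invariant function, which is $O(\omega)$.
\end{proof}

For $\xi\in\partial K$, let $\ell_\xi$ be the affine function $\xi-\varphi(\xi)$ on $W$.
By \eqref{equiv}, $\ell_{g\xi}\circ g=\ell_\xi$. We define
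\[ D^\pm=\{x\in W:\ \pm\ell_\xi(x)>0\ \text{ for all }\xi\in\partial K\setminus\{0\}\},
\qquad \Omega^\pm=\pi^{-1}(D^\pm). \]
The sets $\Omega^\pm$ are nonempty, open, convex and $H$-invariant, and
$\Omega^\pm\pm\ol C=\Omega^\pm$. If $G$ fixes $0$, we can take $\sigma=0$, and then
$\Omega^\pm=E\pm C$. Conjugating $H$ by $-\mathrm{id}$ exchanges the two signs, so it is
enough to discuss $\Omega^+$.

\begin{defn}
A \emph{model spacetime} is a quotient $\Gamma\backslash\Omega^\pm$, where $\Gamma$ is a
torsion-free cocompact lattice in an admissible group.
\end{defn}

\begin{prop}\label{cauchy}
Such a group $\Gamma$ acts freely and properly on $\Omega^+$. This domain contains an
invariant entire spacelike hypersurface with compact quotient. Every such hypersurface
in $\Omega^+$ is a Cauchy hypersurface.
\end{prop}

\begin{proof}
Suppose $\dim W=1$. Then $\Gamma$ is a discrete group of Euclidean isometries, acting
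cocompactly on each hyperplane parallel to $E$. An invariant hypersurface with compact
quotient lies between two of these hyperplanes. Every inextendible causal curve crosses
them all, and we conclude by Lemma \ref{graph}.

Suppose $\dim W\geq2$. For $\xi\in K$ put $\delta(\xi)=\inf_{D^+}\xi$. This concave function
is finite, since $\xi$ is a sum of two elements of $\partial K$. For $x\in D^+$ put
\[ T(x)=\inf\{\xi(x)-\delta(\xi):\ \xi\in K,\ \omega(\xi)=1\}. \]
The set $\{\omega=1\}$ is closed in $W^*$. If $D^+$ contains the ball of radius
$\varepsilon$ about $x$, then $\xi(x)-\delta(\xi)\geq\varepsilon|\xi|$. So the infimum is
attained, and the minimizers remain in a compact subset of $K$ when $x$ remains in a
compact subset of $D^+$.

It follows that $T$ is continuous, positive and invariant, and that $G$ acts properly on
$D^+$. Hence $\Gamma$ acts properly and freely on $\Omega^+$. Using a minimizer at $x+v$,
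we also get $T(x+v)\geq T(x)+c|v|$ for small $v\in\ol{C_W}$, with $c>0$ locally uniform in $x$.

Let $\xi$ be a minimizer at $x$. We have $\eta(x)-T(x)\omega(\eta)\geq\delta(\eta)$ on $K$,
with equality at $\xi$. Thus $y=x-T(x)\pi(p(\xi))$ is a supergradient of $\delta$ at $\xi$.
By homogeneity $\eta(y)\geq\delta(\eta)$ on $K$, so $y\in\ol{D^+}$. Modulo $G$, we may
assume that $\xi$ lies in a fixed compact subset of $K$, and then $y$ is bounded.
Since $\ol{D^+}+C_W\subset D^+$, each set $T^{-1}([a,b])$ with $a>0$ is compact modulo $G$.

So $T\circ\pi$ induces a proper map $\Gamma\backslash\Omega^+\to(0,\infty)$. On compact sets
it increases at a definite rate along causal curves. It therefore takes all positive values
on each inextendible causal curve.

Let $S\subset\Omega^+$ be as in the statement. On $S$, the function $T\circ\pi$ takes values
in some $[a,b]$ with $a>0$. Any point of $\Omega^+$ is joined to $S$ by a timelike segment in
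$\Omega^+$. So points with $T\circ\pi>b$ lie in $S^+$, and those with $T\circ\pi<a$ lie in
$S^-$. Hence every inextendible causal curve meets $S$, and only once by Lemma \ref{graph}.

It remains to produce one such $S$. Choose $k$ with $h+k\omega$ concave. The differentials
of this function lie in $\ol{D^+}$. The map
\[ P\to D^+,\qquad \xi\mapsto d(h+k\omega)_\xi+\pi(p(\xi)) \]
is the differential of $h+(k+1)\omega$. It is therefore an equivariant immersion, with
tangent hyperplane $\ker\xi$. It is proper: if unit forms $\xi_i$ tend to $\partial K$, then
$\xi_i(p(\xi_i))=\omega(\xi_i)\to0$, which forces $p(\xi_i)\to\infty$. Its pull-back under
$\pi$ is the required hypersurface.
\end{proof}

\subsection{Examples}
The following groups are unimodular, so they preserve the norm given in \S\ref{norms}.

\begin{ex}\label{torus}
Let $B\in\mathrm{SL}_k(\Z)$ and $\mu>\max(\|B\|,\|B^{-1}\|)$. On $V=\R^2\oplus\R^k$ put
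$\gamma(x,y,u)=(\mu x,y/\mu,Bu)$. Let $C$ be the convex hull of the $\gamma$-orbit of a
small open cone about $(1,1,0)$. It is contained in $\{x,y>0,\ |u|<x+y\}$.
So $\R^k\rtimes\langle\gamma\rangle$ is admissible, and it contains the lattice
$\Z^k\rtimes_B\Z$.
\end{ex}

\begin{ex}\label{circle}
Let $\Lambda\subset\mathrm{SO}_0(1,2)$ be a torsion-free cocompact lattice, and let
$W=\R^{1,2}$. Choose cocycles $b:\Lambda\to W^*$ and $c:\Lambda\to W$. Let $H$ consist of
the maps
\[ (w,e)\mapsto\big(gw+c(g),\ e+b(g)(gw)+t\big),\qquad g\in\Lambda,\ t\in\R, \]
of $W\oplus\R$. As in \S\ref{adm}, there is a smooth function $f$ on the future cone of $W$,
homogeneous of degree one, with $f(gw)=f(w)+b(g)(gw)$. Write $|w|$ for the Lorentzian norm.
For large $k$, the set $C=\{|e-f(w)|<k|w|\}$ is an invariant cone, and $H$ is admissible.

The group $H$ is a central extension of $\Lambda$ by $\R$, with class $\pm\, b\cup c$.
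By Poincar\'e duality this class can be any integer. Lifts of standard generators of
$\Lambda$, together with the unit translation, then generate a lattice. It is the
fundamental group of the circle bundle with this Euler number.
\end{ex}

\begin{ex}\label{inoue}
Take an element of $\mathrm{SL}_3(\Z)$ with eigenvalues $\lambda^{-1}\in(0,1)$ and
$\alpha,\ol\alpha\notin\R$. On $V=\mathrm{Sym}_2(\R)\oplus\mathbb C$, put
\[ C=\{q>0,\ |z|<q_{22}^{5/6}(\det q)^{1/12}\},\quad
\gamma(q,z)=(\lambda^{-4/3}q_{11},\lambda^{-1/3}q_{12},\lambda^{2/3}q_{22},\alpha z). \]
Let $(t,w)\in\R\times\mathbb C$ send $(q,z)$ to
$(q_{11}+2tq_{12}+t^2q_{22},\,q_{12}+tq_{22},\,q_{22},\,z+w)$.
Conjugation by $\gamma$ sends $(t,w)$ to $(t/\lambda,\alpha w)$. The group
$(\R\times\mathbb C)\rtimes\langle\gamma\rangle$ is admissible and has a lattice
$\Z^3\rtimes\Z$. Here $G$ is neither discrete nor completely reducible.
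\end{ex}

\section{From discrete groups to admissible groups}\label{bieb}

We use two classical results.

- Zassenhaus, Kazhdan--Margulis: a Lie group has a neighborhood $U$ of $1$ such that,
for every discrete subgroup $\Delta$, the set $\log(\Delta\cap U)$ generates a nilpotent
Lie algebra \cite[Chapter VIII]{ragh}.

- Malcev: in a simply connected nilpotent Lie group, a subgroup contained in no proper
connected Lie subgroup has cocompact closure \cite[Chapter II]{ragh}.

\begin{prop}\label{hull}
Let $\Gamma$ and $S$ be as in Theorem \ref{group}. Then $\Gamma$ is a torsion-free
cocompact lattice in an admissible group $H$, and it meets every component of $H$.
If $H\neq\Gamma$, then $\Gamma$ has a nontrivial nilpotent normal subgroup.
\end{prop}

\begin{proof}
Since $\Gamma$ acts freely and properly on $S\simeq\R^{d-1}$, it is discrete and
torsion-free.

\emph{Construction of $H$.} Let $\Lambda$ be the closure of $L(\Gamma)$. For a small
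neighborhood $B$ of $1$ in $\GL(V)$, let $\mathfrak r_B$ be the Lie algebra generated by
the $\log\gamma$ with $\gamma\in\Gamma$ and $L(\gamma)\in B$. Any finitely many such $\gamma$
can be conjugated into $U$ by a homothety. So $\mathfrak r_B$ is nilpotent. It decreases
with $B$, and is thus equal to a fixed algebra $\mathfrak r$ for all small $B$.
In particular $\Gamma$ normalizes $\mathfrak r$.

Let $R$ be the corresponding connected Lie subgroup. By Malcev's theorem, applied in the
universal covering, $R$ is the product of $\Gamma\cap R$ by a compact set. Hence $\Gamma R$
is a closed group in which $\Gamma$ is cocompact. The logarithms of the elements of
$L(\Gamma)\cap B$ span the Lie algebra of $\Lambda$. So $L(R)$ is the identity component of
$\Lambda$, and $L(\Gamma R)=\Lambda$.

The translations of $\Gamma R$ form a closed subgroup of $V$, cocompact in its linear span
$E$. Put $H=\Gamma RE$. This is a closed subgroup of $\Isom(V)$ containing $\Gamma$ as a
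cocompact lattice. Its translation subgroup is $E$, and $L(H)=\Lambda$. If $\Gamma\cap R$
is trivial, then so are $R$ and $E$, and $H=\Gamma$.

\emph{The subspace $E$ is spacelike.} Suppose that $v\in E$ is causal, and let $t_k$ be the
translation by $kv$. Choose $\gamma_k\in\Gamma$ so that $h_k=\gamma_kt_k$ converges along a
subsequence. For $x\in S$ and large $k<l$ in this subsequence,
\[ \gamma_k\gamma_l^{-1}x=h_kh_l^{-1}x+(l-k)L(h_k)v. \]
The first term is arbitrarily close to $x$. The second is causal, with Euclidean length at
least some fixed $c>0$. The compact set $x+\{w\in\ol C:|w|=c\}$ lies in the open set $S^+$.
By Lemma \ref{graph} we get $\gamma_k\gamma_l^{-1}x\in S^+$, which is absurd.

\emph{Cocompactness.} Conditions (i) and (ii) now hold, so $\sigma$ is defined. The group
$H$ acts properly on
\begin{equation}\label{Y}
 Y=\{(x,\xi)\in V\times P:\ \pi(x)=\sigma(\xi)\}\simeq E\times P\simeq\R^{d-1}.
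\end{equation}
The aspherical manifolds $\Gamma\backslash Y$ and $\Gamma\backslash S$ are homotopy
equivalent. So $H_{d-1}(\Gamma\backslash Y;\Z/2)\neq0$, and $\Gamma\backslash Y$ is closed.
This gives (iii).
\end{proof}

\section{Cones with an invariant face}\label{faces}

In this section $K\subset X$ is any cone. Let $A\subset\Aut(K)$ be a closed subgroup which
contains the positive homotheties, acts cocompactly on $K$, and preserves a proper face
$\Phi$.

Let $X_1$ be the span of $\Phi$, and let $X_2$ be the largest subspace contained in
$\ol{K+X_1}$. Equivalently, $X_2$ is the common kernel of the elements of $\ol{K^*}$
vanishing on $\Phi$. The open set $K+X_1$ is invariant under translation by $X_2$, and its
image in $X/X_2$ is a cone. Let $N$ be the normal subgroup of $A$ acting trivially on
$X_1$, $X_2/X_1$ and $X/X_2$.

\begin{prop}\label{structure}
There is a splitting $X=X_1\oplus X_m\oplus X_0$, with $X_2=X_1\oplus X_m$, having the
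following properties. Let $\pr_1,\pr_0$ be the projections onto $X_1,X_0$. Let $Z\subset A$
be the stabilizer of the three summands, and put $\Phi_0=\ol K\cap X_0$.

(a) $\pr_1(K)=\Phi^\circ$ and $\pr_0(K)=\Phi_0^\circ$. The set $K'=K\cap(X_1\oplus X_0)$ equals
$\Phi^\circ+\Phi_0^\circ$, and $Z$ acts cocompactly on it.

(b) $A=NZ$, and every continuous homomorphism $A\to\R$ vanishes on $N$.

(c) For $y\in\Phi_0^\circ$ we have $Ny=\{y+z+Q_y(z):z\in X_m\}$, where $Q_y:X_m\to\Phi$ is a
homogeneous quadratic map vanishing only at $0$.

(d) $\ol K\cap X_2=\Phi$.
\end{prop}

The proof begins by conjugating along a ray, as in Vey's study of discrete groups
\cite{vey}. The letter $c$ stands for various positive constants.

\subsection{The splitting}
Fix $v_0\in K$ and $s\in\Phi^\circ$. Choose $t_i\to\infty$ and $g_i\in A$ so that, with
$v_i=v_0+t_is$, the points $g_i^{-1}v_i$ converge to some $v_\infty\in K$. We have
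\[ g_i^{-1}v_0\leq g_i^{-1}v_i,\qquad t_ig_i^{-1}s\leq g_i^{-1}v_i,\qquad g_iv_0\leq cv_i. \]
So $g_i^{-1}$, $t_ig_i^{-1}|_{X_1}$ and $g_i/t_i$ are bounded. After extraction they converge
to maps $q$, $b_1$ and $r$. Note that $b_1$ is inverse to $r|_{X_1}$, and that $rq=0$.

The $v_i$ all have the same image in $X/X_2$. By properness, we may assume that the
$g_i^{-1}$ converge on $X/X_2$ to an automorphism $b_0$ of the image of $K$.

For $g\in A$ we have $c^{-1}v_i\leq gv_i\leq cv_i$, with $c$ independent of $i$. So the
sequence $g_i^{-1}gg_i$ is relatively compact in $A$. Conjugation is linear on the span of
$A$. After one more extraction, we thus obtain a continuous homomorphism
\[ \theta:A\to A,\qquad\theta(g)=\lim g_i^{-1}gg_i,\qquad
\theta(g)q=qg,\quad r\theta(g)=gr. \]

Since $0\leq rv_0\leq cs$, the map $r$ sends $\ol K$ into $\Phi$. Hence $X=X_1\oplus\ker r$.
If $u\in X_2$ and $\varepsilon>0$, then $\varepsilon v_0\pm u\in K+X_1$. So
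$\pm u\leq\varepsilon v_i$ for large $i$, and $\pm qu\leq\varepsilon v_\infty$. Thus $q$ vanishes
on $X_2$. As it induces $b_0$ on $X/X_2$, its image is a complement to $X_2$.

We put $X_0=q(X)$ and $X_m=X_2\cap\ker r$. Then $\theta(A)\subset Z$. We have $\pr_1=b_1r$.
Also $\pr_0(K)=q(K)$, since these two subsets of $X_0$ have the same image in $X/X_2$.
So $\pr_1$ and $\pr_0$ map $\ol K$ onto $\Phi$ and $\Phi_0$. Finally $v_\infty=b_1s+qv_0$ lies in
$K\cap(\Phi+\Phi_0)$, whence $K'=\Phi^\circ+\Phi_0^\circ$.

\subsection{The group $Z$}
Let $\psi:A\to\GL(X_1)\times\GL(X/X_2)$ be the natural map, with kernel $N_1$. The group $Z$
acts properly on $K'$, through $\psi$. So $\psi(Z)$ is closed and $N_1\cap Z$ is compact.

The element $b=(b_1,b_0)$ is the limit of $(t_i,1)\psi(g_i^{-1})$, so it normalizes
$\ol{\psi(A)}$. Moreover $\psi(\theta(g))=b\psi(g)b^{-1}$. It follows that
$\psi(Z)=\ol{\psi(A)}$, and therefore
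\[ A=N_1Z. \]
Since $\theta(N_1)$ lies in the compact group $N_1\cap Z$, the eigenvalues of elements of $N_1$
have modulus one. For the same reason, continuous homomorphisms $A\to\R$ vanish on $N_1$.

Let $v=s'+y'\in K'$. Choose $g=na$, with $n\in N_1$ and $a\in Z$, sending $v$ into a fixed
compact subset of $K$. Then $ay'\equiv gv$ modulo $X_2$, so $ay'$ lies in a fixed compact
subset of $\Phi_0^\circ$. Next, $as'=gs'\leq gv$ is bounded. From $s\leq c\,gv$ we get
$g^{-1}s\leq cv$. Applying $\pr_1$ gives $g^{-1}s\leq cs'$, that is, $s\leq c\,as'$.
So $as'$ lies in a fixed compact subset of $\Phi^\circ$. This proves (a).

\subsection{Transitivity}
Fix $y\in\Phi_0^\circ$. The group $N_1$ acts affinely on $(y+X_2)/X_1$, which we identify
with $X_m$. We write this action as $z\mapsto n\cdot z$. Observe that $y+X_2\subset K+X_1$.

\emph{The action is proper.} Suppose $z_j\to z$ and $z_j'=n_j\cdot z_j\to z'$. Choose $t>0$
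with $y+z+ts$ and $y+z'+ts$ in $K$. For large $j$ we have $n_j(y+z_j+ts)=y+z_j'+w_j$, where
$w_j\in\Phi$ by (a). Hence
\[ n_j(y+z_j+2ts)=(y+z_j'+ts)+w_j\geq w_j. \]
As $n_j$ fixes $w_j$, we get $w_j\leq y+z_j+2ts$. So $w_j$ is bounded. The displayed points
then stay in a compact subset of $K$, and $n_j$ is bounded.

\emph{Every orbit has $0$ in its closure.} Given $z$, let $v$ be a minimal element of
$(y+z+X_1)\cap\ol K$ for the order $\leq$. Then $v+s/j\in K$. Write $v+s/j=n_ja_jk_j$, with
$n_j\in N_1$, $a_j\in Z$, and $k_j$ in a fixed compact subset of $K$.

We have $a_js=n_ja_js\leq c(v+s/j)$. So a limit point $w\in\Phi$ of $a_js$ satisfies
$w\leq cv$, and $w=0$ by minimality. Hence $a_js\to0$. The $a_j$ are bounded on $X/X_2$, so
$a_jy$ is bounded. For $u\in X_2$ and $\varepsilon>0$ there is $t$ with
$\pm u\leq\varepsilon y+ts$. It follows that $a_j\to0$ on $X_2$. Therefore $n_j^{-1}\cdot z$,
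which is the $X_m$-component of $a_jk_j$, tends to $0$.

Orbits of a proper action are closed. So $N_1$ is transitive on $X_m$.

\subsection{The orbits are paraboloids}
If $n\in N_1$ and $ny=y+w$ with $w\in X_1$, then $n^ky=y+kw\in\ol K$ for all $k\in\Z$. So $w=0$.
Hence $N_1y$ is the graph of a real analytic map $Q_y:X_m\to\Phi$, with $Q_y(0)=0$.

Let $\beta$ be a linear form on $X_1$, positive on $\Phi\setminus\{0\}$, and put
$f=\beta\circ Q_y$. For $n\in N_1$, the function $f(n\cdot z)-f(z)$ is affine in $z$.
As $f$ has a minimum at $0$, it has a supporting affine function at every point, and so is
convex. Suppose $f(z)=0$ for some $z\neq0$. By convexity and analyticity, $Q_y$ would vanish
on $\R z$, and $\ol K$ would contain a line. Thus $f$ is proper, and by Sard's theorem its
Hessian is nondegenerate somewhere.

Let $\nu(n)$ be the linear part of $z\mapsto n\cdot z$. It is the action of $n$ on $X_2/X_1$,
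and $|\det\nu(n)|=1$. So the Hessian determinant of $f$ is a positive constant.
By the J\"orgens--Calabi--Pogorelov theorem \cite{pog}, an entire smooth convex function with
this property is a quadratic polynomial. Hence $f$ is a positive definite quadratic form.
This holds for all $\beta$, so $Q_y$ is quadratic.

The group $\nu(N_1)$ preserves the Hessian of $f$, so its closure $B$ is compact. The map
$\nu(n)\mapsto\nu(\theta(n))$ is a limit of conjugations. It extends to a continuous
endomorphism of $B$ preserving eigenvalues. This endomorphism is injective, hence onto, since
$B$ is a compact Lie group. Its image lies in $\nu(N_1\cap Z)$. Therefore $N_1=N(N_1\cap Z)$.
As $N_1\cap Z$ fixes $y$, we obtain (b) and (c).

Finally let $v\in\ol K\cap X_2$, and let $z$ be its $X_m$-component. For $n\in N$ we have
$n^kv=v+k(nv-v)\in\ol K$ for all $k\in\Z$. So $nv=v$, and $nz=z$. Choose $n$ with
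$ny=y+z+Q_y(z)$. Then $n^2y=y+2z+2Q_y(z)$. Comparing with (c) gives $2Q_y(z)=4Q_y(z)$, so
$z=0$. This proves (d).\qed

\section{Fixed points of admissible groups}\label{fixed}

We return to the notation of \S\ref{models}, with $H$ admissible and $\dim W\geq2$.
We identify $G$ with $L(G)$ when it acts on vectors or linear forms. The closed group
$A=\R_{>0}\,L(G)$ acts cocompactly on $K$, hence on $C_W$.

\subsection{The reducible case}

\begin{prop}\label{reducible}
If $L(G)$ is reducible, then $G$ fixes a point of $W$.
\end{prop}

\begin{proof}
By Lemma \ref{veylem}, $\ol{C_W}$ has an invariant proper face. Let $\Psi$ be a minimal one,
with span $W_1$. Put $\Phi=\ol K\cap W_1^\perp$ and $W_2=\Phi^\perp$.

We apply Proposition \ref{structure} first to $(C_W,\Psi)$. By (a), the group $A$ is cocompact
on $\Psi^\circ$. So it is irreducible on $W_1$, by Lemma \ref{veylem} and minimality.
By (d), $\ol{C_W}\cap W_2=\Psi$.

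We now apply Proposition \ref{structure} to $(K,\Phi)$, and use its notation. We have
$X_1=W_2^\perp$ and $X_2=(\ol{C_W}\cap W_2)^\perp=W_1^\perp$. Thus $X_m$ is dual to $W_2/W_1$, and
$X_0$ is dual to $W_1$. The group $L(G)$ is the kernel of the character by which $A$ scales
$\omega$. So $N\subset L(G)$ by (b).

The function $\varphi$ is linear on $\Phi$ and on $\Phi_0$, which lie in $\partial K$. Choose the
origin of $W$ so that it vanishes on both. By \eqref{equiv}, $\tau(G)\subset W_2$.

\emph{Step 1: $\varphi$ along the orbits of $N$.} For $y\in\Phi_0^\circ$ put
$u_y(z)=\varphi(y+z+Q_y(z))$. Let $n\in N$, with $ny=y+a+Q_y(a)$. Formula \eqref{equiv} gives
\[ u_y(z+a)=u_y(z)+u_y(a)+z(\tau(n)). \]
So $u_y(z+a)-u_y(z)-u_y(a)$ is linear in $z$, hence bilinear by symmetry. Thus $u_y$ is the sum
of a linear form and a quadratic form. The quadratic part is
\[ \lim_{t\to\infty}t^{-2}u_y(tz)=\lim_{t\to\infty}\varphi\big(t^{-2}y+t^{-1}z+Q_y(z)\big)
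=\varphi(Q_y(z))=0. \]
So $u_y$ is linear, and $\tau(N)\subset W_1$.

Each $n\in N$ therefore defines an affine map $f_n:W_2/W_1\to W_1$ by $f_n(x)=n^{-1}x-x$.
The relation $\ell_y\circ n^{-1}=\ell_{ny}$ reads
\begin{equation}\label{fn}
 y(f_n(x))=a(x)-u_y(a).
\end{equation}
As $n$ runs over $N$, the form $a$ runs over all of $X_m$. Hence, for fixed $y$, the functions
$y\circ f_n$ have exactly one common zero $m(y)\in W_2/W_1$.

\emph{Step 2: a fixed point in $W_2/W_1$.} Let $\mathbf G$ be the Zariski closure of $G$ in
$\Aff(W)$. It acts affinely on $W_2/W_1$ and linearly on $W_1$. It preserves the span of the
$f_n$, because $N$ is normal in $G$. Its unipotent radical acts trivially on the irreducible
module $W_1$, and so fixes $m(y)$.

The fixed points of this radical thus form a nonempty affine subspace. The reductive quotient
of $\mathbf G$ acts on it, and has a fixed point $m_0$ by complete reducibility.
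If $\dim W_1=1$, then $m(y)$ is the unique common zero of the $f_n$, and we take $m_0=m(y)$.

Move the origin to the representative of $m_0$ in $W_2\cap X_0^\perp$. Then $\varphi$ still
vanishes on $\Phi$ and $\Phi_0$, and now $\tau(G)\subset W_1$.

\emph{Step 3: $\varphi$ vanishes on $N\Phi_0$.} If $\dim W_1=1$, then $m(y)=0$, and $u_y=0$ by
\eqref{fn}.

Suppose $\dim W_1\geq2$, and let $g\in G\cap Z$. Applying \eqref{equiv} on $\Phi_0$, we see that
$X_0$ annihilates $\tau(g)\in W_1$. So $\tau(g)=0$, and $h$ is invariant under $G\cap Z$.
Put $\pr=\pr_1+\pr_0$. The function $h/(\omega\circ\pr)$ on $K$ is then $Z$-invariant.
The map $\pr$ is proper on $\ol K$ by (d), and $Z$ is cocompact on $\pr(K)=K'$. Therefore
\[ |h|\leq c\,\omega\circ\pr \]
on $K$, and on $\ol K$ by continuity.

Let $y$ lie in the relative boundary of $\Phi_0$, and let $n\in N$. Since $\pr_0(ny)=y$, the
point $\pr(ny)$ lies in $\partial K$. So $\varphi(ny)=0$. As $\dim X_0\geq2$, the cone $\Phi_0$ is the
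convex hull of its relative boundary. Since $\varphi$ is linear on $n\Phi_0$, it vanishes there.

\emph{Conclusion.} The set $\Phi\cup N\Phi_0$ is $G$-invariant by (b), and it spans $W^*$ by (c).
As $\varphi$ vanishes on it, \eqref{equiv} gives $\tau=0$.
\end{proof}

\subsection{The irreducible case}
Say that $g\in G$ has \emph{rank one} if $L(g)$ is biproximal and its attracting and repelling
lines are spanned by vectors $e_\pm\in\partial C_W$ with $e_++e_-\in C_W$.
We need two theorems.

- Zimmer \cite[Theorem 1.4]{zimmer}: let a discrete group act cocompactly on an irreducible
properly convex domain. Then either the domain is symmetric of real rank at least two, or the
group contains an element of rank one in the above sense.

- Margulis \cite[Chapter IX]{margulis}: a lattice in a connected simple Lie group with finite
center and real rank at least two has vanishing first cohomology in every finite-dimensional
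real representation.

\begin{prop}\label{dichotomy}
Either $G$ fixes a point of $W$, or $G$ is discrete, strongly irreducible, and contains an
element of rank one.
\end{prop}

\begin{proof}
Assume that $G$ has no fixed point. Taking barycenters, we see that no subgroup of finite index
has one. Proposition \ref{reducible} applies to closed subgroups of finite index. So $L(G)$ is
strongly irreducible.

The identity component $G_0$ is normal, hence completely reducible. So its Lie algebra is
reductive, and its center $\mathfrak z$ acts semisimply. A subgroup of finite index in $G$ fixes
the weights of $\mathfrak z$, and thus centralizes $\mathfrak z$. An element of $\exp\mathfrak z$
preserves $C_W$, so it has a positive eigenvalue. By strong irreducibility it is a homothety,
and it is trivial because it preserves $\omega$.

Hence $G_0$ is semisimple, and it has fixed points in $W$. They form a $G$-invariant affine
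subspace which is not a point. By irreducibility this subspace is $W$. So $G_0$ is trivial.

The cone $C_W$ is irreducible, for otherwise $G$ would permute its finitely many irreducible
summands. If it were symmetric of rank at least two, Margulis' theorem would give a fixed point
for a subgroup of finite index. Zimmer's theorem now provides an element of rank one.
\end{proof}

\section{Spacelike hypersurfaces and regular domains}\label{position}

Let $\Gamma$ and $S$ be as in Theorem \ref{group}, and let $H$ be given by Proposition \ref{hull}.

\begin{prop}\label{inside}
The hypersurface $S$ is contained in $\Omega^+$ or in $\Omega^-$.
\end{prop}

There is nothing to prove if $\dim W=1$. Otherwise we use Proposition \ref{dichotomy}.

\subsection{The radiant case}
Choose the origin of $V$ above a fixed point of $G$, and take $\sigma=0$. The manifold \eqref{Y}
is then $Y=E\times P$.

We claim that $S$ misses $E$. Suppose $x\in S\cap E$, and let $\xi_i$ leave every compact subset
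of $P$. There are $\gamma_i\in\Gamma$ bringing $(x,\xi_i)$ into a fixed compact subset of $Y$.
Infinitely many of them are distinct. But the points $\gamma_ix$ stay in a bounded subset of the
closed set $S$. This contradicts properness on $S$.

So $E$ lies in $S^-$ or in $S^+$, say in $S^-$. For $(x,\xi)\in Y$, the line $x+\R p(\xi)$ meets
$S$ transversally at a single point $x+tp(\xi)$, and $t>0$. This defines a continuous equivariant
map $Y\to S$. It induces a homotopy equivalence between closed manifolds of dimension $d-1$,
so it is onto. Hence $S\subset E+C=\Omega^+$.

\subsection{The rank one case}
Here $G$ is discrete, so $\Gamma$ maps onto $G$. The kernel $H_1$ of $H\to G$ is open, and
$\Gamma_1=\Gamma\cap H_1$ is cocompact in it. The compact group $L(H_1)$ preserves a Euclidean
structure, and acts trivially on the orthogonal complement of $E$. The translation parts of
$H_1$ lie in $E$. So there is $\rho>0$ such that, for every $x\in V$, the orbit $\Gamma_1x$ is
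$\rho$-dense in $x+E$.

Let $\gamma\in\Gamma$ project to an element $g$ of rank one, with eigenvalues $\lambda_\pm>0$ on
$e_\pm$. We have
\[ \lambda_\pm^{\mp k}L(g)^{\pm k}\longrightarrow\xi_\pm(\cdot)\,e_\pm\qquad(k\to+\infty), \]
where $\xi_\pm\in\ol K$, $\xi_\pm(e_\pm)=1$ and $\xi_\pm(e_\mp)=0$. In particular
$\xi_\pm\in\partial K$.

For $\xi\in K$ we have $\omega(\xi)=\lambda_+^k\,\omega(\lambda_+^{-k}\xi\circ L(g)^k)$. The last factor
tends to $0$ by Lemma \ref{boundary}. So $\lambda_+>1$, and likewise $\lambda_-<1$.
Put $\ell_\pm=\ell_{\xi_\pm}\circ\pi$. Then $\ell_\pm\circ\gamma=\lambda_\pm\ell_\pm$, and for $x\in V$,
\[ \pi(\gamma^kx)=\lambda_+^k\big(\ell_+(x)e_++o(1)\big),\qquad
\pi(\gamma^{-j}x)=\lambda_-^{-j}\big(\ell_-(x)e_-+o(1)\big). \]

\emph{We have $\ell_+\ell_-\geq0$ on $S$.} Suppose for instance that $x\in S$ and
$\ell_+(x)>0>\ell_-(x)$. Let $k$ and $j$ tend to infinity, with $\lambda_+^k\lambda_-^j$ bounded away
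from $0$ and $\infty$. The vectors $w=\pi(\gamma^kx-\gamma^{-j}x)$ tend to infinity, and $w/|w|$ stays
in a compact subset of $C_W$. So $C\cap\pi^{-1}(w)$ eventually contains a ball of $\pi^{-1}(w)$ of
radius larger than $\rho$. Some point of $\Gamma_1\gamma^kx\subset S$ then lies in $\gamma^{-j}x+C$.
This contradicts Lemma \ref{graph}.

\emph{The function $\ell_+$ has no zero on $S$.} For $\xi\in\partial K\setminus\{0\}$, the hyperplane
$\ker(\xi\circ\pi)$ contains a causal vector. So $\ell_\xi\circ\pi$ has no critical point on $S$.
Suppose that $\ell_+(x)=0$ with $x\in S$. The inequality $\ell_+\ell_-\geq0$ forces $\ell_-(x)=0$, and
$d\ell_+=c\,d\ell_-$ on $T_xS$ for some $c>0$. Then $T_xS$ is the kernel of $(\xi_+-c\xi_-)\circ\pi$.
This kernel contains a timelike lift of $ce_++e_-\in C_W$, which is absurd.

Thus $\ell_+$ has constant sign on $S$, say positive. Then $\ell_\xi\circ\pi>0$ on $S$ for all
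$\xi\in\R_{>0}\,G\xi_+$. This set spans $W^*$ by irreducibility. By Lemma \ref{veylem} and the
continuity of $\varphi$, we get $\ell_\xi\circ\pi\geq0$ on $S$ for every extreme $\xi$. Since $\varphi$ is
linear on proper faces, the same holds for every $\xi\in\partial K$. For $\xi\neq0$ the inequality
is strict, as there is no critical point. Hence $S\subset\Omega^+$.\qed

\section{Summary of the proofs}

\subsection{Proof of Theorems \ref{families} and \ref{group}}
Theorem \ref{families} is Proposition \ref{dichotomy}. For Theorem \ref{group},
Proposition \ref{hull} makes $\Gamma$ a lattice in an admissible group. Proposition \ref{inside}
places $S$ in one of its two domains $\Omega$. By Proposition \ref{cauchy}, $S$ is a Cauchy
hypersurface of $\Omega$.

\subsection{Proof of Theorem \ref{main}}
Let $M$ have a closed, Euclidean complete Cauchy hypersurface, and let
$\mathcal D:\widetilde M\to V$ be the developing map. The lift $\widetilde S$ of this hypersurface
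is its universal covering, and is a Cauchy hypersurface of $\widetilde M$. By Lemma \ref{graph},
$\mathcal D$ embeds it as an entire hypersurface $S$. So the holonomy is faithful, and
Theorem \ref{group} applies to its image $\Gamma$.

Fix $e\in C$. Each point of $\widetilde M$ lies on a unique maximal geodesic with developed
direction $e$. This geodesic meets $\widetilde S$ once, and $\mathcal D$ is injective on it.
Each line of direction $e$ meets $S$ only once. Hence $\mathcal D$ is injective.

Suppose that its image is not contained in $\Omega$. Being connected, it contains a point
$x\in\partial\Omega$. Then $\ell_\xi(\pi(x))=0$ for some $\xi\in\partial K\setminus\{0\}$. The hyperplane
$\{\ell_\xi\circ\pi=0\}$ contains a causal line through $x$, and misses $S$. This gives an
inextendible causal curve of $\widetilde M$ missing $\widetilde S$, which is impossible.

Thus $M$ embeds in $\Gamma\backslash\Omega$, and its Cauchy hypersurface is sent to a Cauchy
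hypersurface. If $M$ is maximal, the embedding is onto.

Conversely, a model $\Gamma\backslash\Omega$ has a closed, Euclidean complete Cauchy hypersurface by
Proposition \ref{cauchy}. Let $M'$ be an extension with the same Cauchy hypersurface.
The argument above embeds $M'$ in $\Gamma\backslash\Omega$, extending the identity. So the model is
maximal.\qed

\section{Cauchy hypersurfaces in dimension $3+1$}\label{topology}

\begin{cor}
Let $\Sigma$ be a closed, Euclidean complete Cauchy hypersurface of a spacetime of dimension $4$.
Then $\Sigma$ is finitely covered by a torus bundle over the circle, a circle bundle over a
hyperbolic surface, or a properly convex projective manifold. Conversely, every closed
$3$-manifold of one of these types has a finite covering which occurs in this way, in a
spacetime with parallel volume.
\end{cor}

\begin{proof}
The universal covering of $\Sigma$ is $\R^3$. We use two standard facts on closed aspherical
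$3$-manifolds \cite{afw}. They are determined by their fundamental group. If this group has a
nontrivial nilpotent normal subgroup, they are finitely covered by a torus bundle or by a circle
bundle over a hyperbolic surface.

Apply Proposition \ref{hull}. If $H\neq\Gamma$, the second fact concludes. If $H=\Gamma$, then $E=0$,
and $\Gamma$ acts freely, properly and cocompactly on the properly convex domain $P$.

For the converse, the bundles are given by Examples \ref{torus} and \ref{circle}. A closed
orientable properly convex projective manifold has holonomy in $\mathrm{SL}_4(\R)$, and this
holonomy group is admissible.
\end{proof}

\end{document}
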